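\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\title[K-stable divisors of degree $(1,\ldots,1,2)$]{K-stable divisors of degree $(1,\ldots,1,2)$\\ in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\CC$ unless another field is specified.}

\begin{document}

\begin{abstract}
Let $n\geqslant 2$ and $1\leqslant a_1,\ldots,a_m\leqslant n$. We show that all smooth divisors of degree $(1,\ldots,1,2)$ in $\PP^{a_1}\times\cdots\times\PP^{a_m}\times\PP^n$ are K-stable, apart from divisors in $\PP^n\times\PP^n$, which are all K-semistable.
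\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth divisors of degree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$ form the family No.~3.3 of Fano threefolds. Cheltsov, Fujita, Kishimoto and Okada proved that all of them are K-stable \cite{CFKO}, and Etxabarri-Alberdi, Jones and Papazachariou later studied their K-moduli space \cite{EJP}. Two related families are treated in \cite{Book}: smooth divisors of degree $(1,2)$ are K-stable in $\PP^1\times\PP^3$ (No.~2.25), and they are K-semistable, but not always K-polystable, in $\PP^2\times\PP^2$ (No.~2.24). Recent results in arbitrary dimension, such as \cite{CDD,LiuXu}, deal with Fano varieties of Picard rank one.

This paper extends the theorem of \cite{CFKO} to all higher dimensions and Picard ranks.

\begin{maintheorem*}
Let $m\geqslant 1$, $n\geqslant 2$ and $1\leqslant a_1,\ldots,a_m\leqslant n$. Let $X$ be a smooth divisor of degree $(1,\ldots,1,2)$ in $\PP^{a_1}\times\cdots\times\PP^{a_m}\times\PP^n$. Then $X$ is K-semistable. If $m\geqslant 2$ or $a_1<n$, then $X$ is K-stable.
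\end{maintheorem*}

\begin{corollary}
For every $n\geqslant 2$, all smooth divisors of degree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^n$ are K-stable.
\end{corollary}

For $m=1$ the bounds are optimal: there are smooth divisors that are not K-stable if $a_1=n$, and there are K-unstable ones if $a_1>n$. See Example~\ref{example:sharp}. The same proof applies to diagonal equations of every degree $d\geqslant 2$ in the Fano range.

\begin{theorem}
\label{theorem:diagonal}
Let $m$, $n$, $a_1,\ldots,a_m$ be as above, and let $2\leqslant d\leqslant n$. The conclusions of Main Theorem hold for every smooth divisor $\{\ell_0x_0^d+\cdots+\ell_nx_n^d=0\}$, where $x_0,\ldots,x_n$ are coordinates on $\PP^n$, and $\ell_0,\ldots,\ell_n$ are multilinear forms on $\PP^{a_1}\times\cdots\times\PP^{a_m}$. They also hold for a general divisor of degree $(1,\ldots,1,d)$.
\end{theorem}

We do not settle the case of arbitrary smooth divisors with $d\geqslant 3$, nor the case when $m\geqslant 2$ and some $a_k$ exceeds $n$.

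The proof in \cite{CFKO} applies Abban--Zhuang theory \cite{AZ} to flags chosen separately for each type of point, including flags on singular del Pezzo surfaces. We also refine the anticanonical series by a flag, and the Zariski decomposition used in \cite[\S 3]{CFKO} is the model for Lemma~\ref{lemma:basis}. However, our flag passes through the \emph{generic} point of the base $\PP^{a_1}\times\cdots\times\PP^{a_m}$, so singular fibers need not be classified. They enter only through the discriminant, which turns out to be log canonical (Lemma~\ref{lemma:lc}). The generic fiber is handled in Appendix~\ref{section:pencils}. There we pass to a hyperplane arrangement by a Galois cover, as in \cite{AGP}, and we apply inversion of adjunction to basis type divisors in a family, as in \cite{BX}. The theorem of \cite{CFKO} is not used.

\section{Smooth divisors and their discriminants}
\label{section:discriminant}

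Fix $m$, $n$, $a_1,\ldots,a_m$, $d$ as in Theorem~\ref{theorem:diagonal}. Let $B=\PP^{a_1}\times\cdots\times\PP^{a_m}$, and let $T_k=(T_{k0},\ldots,T_{ka_k})$ be coordinates on its $k$-th factor. Let
$$
X=\big\{F(T_1,\ldots,T_m,x)=0\big\}\subset B\times\PP^n
$$
be a smooth divisor of degree $(1,\ldots,1,d)$. Then $-K_X\sim\OO_X(a_1,\ldots,a_m,r)$, where $r=n+1-d$. We assume that one of the following holds:
\begin{itemize}
\item $d=2$, and $F=x^{\mathsf T}Mx$ for a symmetric matrix $M$ of multilinear forms on $B$;
\item $F=\sum\ell_ix_i^d$, in which case we let $M=\mathrm{diag}(\ell_0,\ldots,\ell_n)$.
\end{itemize}
In both cases, the Jacobian criterion shows that the smoothness of $X$ is equivalent to the condition
\begin{equation}
\label{equation:smooth}
x^{\mathsf T}\dd M(b)\,x\ne 0\ \text{ in $T^*_bB$, for all $b\in B$ and all non-zero $x\in\ker M(b)$.}
\end{equation}
In the second case, this says that the forms $\ell_i$ vanishing at $b$ have independent differentials at $b$. Set $\Delta=\det M$. Then $\Delta\not\equiv 0$, since $x^{\mathsf T}\dd M x$ vanishes on $\ker M$ wherever $M$ has locally constant rank.

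By a \emph{valued field} $(K,w)$ we mean a finitely generated extension of $\CC$ with a valuation that is either trivial or a positive rational multiple of a divisorial one. We write $\OO_w$ for its valuation ring. This class is closed under passing to subfields containing $\CC$, to finite extensions, and to Gauss extensions $K(g)$, where $w(\sum c_ig^i)=\min w(c_i)$.

A \emph{log basis} of $K$ is a transcendence basis $\xi_1,\xi_2,\ldots$ that consists of lifts of a transcendence basis of the residue field and, if $w$ is non-trivial, of one element of positive value. If $w$ is given by a divisor $E$, the forms $\dd\log\xi_i$ are a basis of $\Omega^1(\log E)$ at the generic point of $E$. For a differential form $\psi=\sum c_I\,\dd\log\xi_I$, we set $w(\psi)=\min w(c_I)$. This does not depend on the log basis, and the following standard properties hold.
\begin{enumerate}
\item[(V1)] One has $w(\psi\wedge\psi')\geqslant w(\psi)+w(\psi')$, and $w(\dd h)\geqslant w(h)$ for $h\in K$.
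\item[(V2)] A log basis of a subfield extends to a log basis. So $w(\psi)$ is preserved by extensions.
\item[(V3)] If $w$ has center $Z$ on a smooth model of $K$, then its log discrepancy is the value of a local generator of the canonical sheaf.
\item[(V4)] If $t_j$ are local coordinates on this model, then a form $\psi\in\bigoplus\OO_w\dd t_j$ has positive value if and only if its reduction modulo the maximal ideal is conormal to $Z$.
\end{enumerate}
The trivial valuation has log discrepancy zero. By $w(\Delta)$ we mean the value of a local equation.

\begin{lemma}
\label{lemma:lc}
Let $w$ be a divisorial valuation of $\CC(B)$ with center $Z$. Then $w(\Delta)\leqslant A_B(w)$. If equality holds, then $\mathrm{codim}\,Z\leqslant n+1$, and for general $b\in Z$ every conormal vector to $Z$ at $b$ has the form $x^{\mathsf T}\dd M(b)x$ with $x\in\ker M(b)$.
\end{lemma}

\begin{proof}
We work in a standard affine chart meeting $Z$, with coordinates $t_j$. Choose a basis $C_1,\ldots,C_{n+1}$ of $\OO_w^{n+1}$ that diagonalizes $M$. Let $\nu_i=w(C_i^{\mathsf T}MC_i)$, ordered so that $\nu_1\geqslant\cdots\geqslant\nu_s>0$ and $\nu_i=0$ for $i>s$. Then $w(\Delta)=\sum\nu_i$, and all entries of $MC_i$ have value at least $\nu_i$. Set
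$$
\psi_{pq}=C_p^{\mathsf T}(\dd M)C_q=\dd\big(C_p^{\mathsf T}MC_q\big)-(\dd C_p)^{\mathsf T}MC_q-C_p^{\mathsf T}M\,\dd C_q.
$$
Then $\psi_{pq}\in\bigoplus\OO_w\dd t_j$, and (V1) gives $w(\psi_{pq})\geqslant\min\{\nu_p,\nu_q\}$.

Let $\kappa$ be the algebraic closure of the residue field of $w$, and let $b\in Z(\kappa)$ be the corresponding point. The reductions of $C_1,\ldots,C_s$ form a basis of $\ker M(b)$. Fewer than $i$ quadratic forms in $i$ variables have a common non-trivial zero. So, for each $i\leqslant s$, it follows from \eqref{equation:smooth} that the reductions of the forms $\psi_{pq}$ with $p,q\leqslant i$ span a space of dimension at least $i$. Hence we can successively choose among them forms $\psi_1,\ldots,\psi_s$ with independent reductions and with $w(\psi_i)\geqslant\nu_i$. Complete them to a basis of $\bigoplus\OO_w\dd t_j$. By (V3), the wedge product of this basis has value $A_B(w)$. Thus $A_B(w)\geqslant\sum\nu_i$ by (V1).

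Suppose that equality holds. By (V4), the reductions of $\psi_{pq}$ with $p,q\leqslant s$ are conormal to $Z$. If $\mathrm{codim}\,Z>s$, one of the forms added to the basis can be chosen to have positive value, which makes the inequality strict. So $\mathrm{codim}\,Z=s\leqslant n+1$. Now $x\mapsto x^{\mathsf T}\dd M(b)x$ is a homogeneous map from $\ker M(b)$ to the conormal space. Both spaces have dimension $s$, and the map vanishes only at the origin, so it is surjective. This property passes from the geometric generic point of $Z$ to its general points.
\end{proof}

In particular, the divisor $\{\Delta=0\}$ is reduced.

\begin{corollary}
\label{corollary:product}
Suppose that $m\geqslant 2$, that equality holds in Lemma~\ref{lemma:lc}, and that $Z=Z_1\times\cdots\times Z_m$ with $Z_k\subseteq\PP^{a_k}$. Then $Z$ is a point, and $\dim B\leqslant n+1$.
\end{corollary}

\begin{proof}
Suppose that $Z$ is not a point. Since $Z\ne B$ and $m\geqslant 2$, we can order the factors so that $Z_1\ne\PP^{a_1}$ and $Z'=Z_2\times\cdots\times Z_m$ has positive dimension. Fix a general point $b_1\in Z_1$ and a non-zero conormal vector $\chi$ to $Z_1$ at $b_1$. By Lemma~\ref{lemma:lc}, the closed set
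$$
\Sigma=\big\{(b',x)\in Z'\times\PP^n\ \big\vert\ M(b_1,b')x=0,\ \ x^{\mathsf T}\dd M(b_1,b')x\in\CC\chi\big\}
$$
dominates $Z'$, so it has positive dimension. The ratio of $x^{\mathsf T}\dd Mx$ and $\chi$ is a section of the ample line bundle $\OO_\Sigma(1,\ldots,1,2)$. It must vanish somewhere, which contradicts \eqref{equation:smooth}. So $Z$ is a point, and Lemma~\ref{lemma:lc} gives $\dim B\leqslant n+1$.
\end{proof}

\section{Refinement by the generic fiber}
\label{section:refinement}

We keep the setting of Section~\ref{section:discriminant}. Let $E$ be a prime divisor over $X$, let $v=\mathrm{ord}_E$, and let $V_l=H^0(X,-lK_X)$. By \cite{FO,BJ}, the expected vanishing order of $-K_X$ along $E$ is
$$
S_X(E)=\lim_{l\to\infty}\frac{1}{l\dim V_l}\max_{(s_i)}\sum_i v(s_i),
$$
where $(s_i)$ runs through the bases of $V_l$. Set $\beta(E)=A_X(E)-S_X(E)$. By \cite{Fujita,Li}, the variety $X$ is K-semistable if $\beta(E)\geqslant 0$ for all $E$, and it is K-stable if $\beta(E)>0$ for all $E$. We will use the constants
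$$
\eta=\frac{r}{mr+dn},\qquad c=\frac{mr\eta}{d(n+1)},\qquad \lambda=r-dc,\qquad \theta=\frac{d-1}{dn}+\frac{c}{n}.
$$
Since $m\eta<1$ and $(n+1)(d-1)=dn-r$, we have
\begin{equation}
\label{equation:constants}
0<c<\frac1d,\qquad n\theta>2c,\qquad (n+1)\theta=1-\frac{r(1-m\eta)}{dn}=1-\eta.
\end{equation}

Let $w$ be the restriction of $v$ to $\CC(B)$. Choose the coordinates so that none of $T_{10},\ldots,T_{m0},x_0$ vanishes identically on the center of $E$. We regard polynomials as functions on $X$ by setting these coordinates equal to $1$. Then $T_k$ becomes a vector $\tau_k=(1,t_{k1},\ldots,t_{ka_k})$ with entries in $\OO_w$.

Extend a log basis $\xi_1,\ldots,\xi_{\dim B}$ of $\CC(B)$ to a log basis of $\CC(X)$. For $i\leqslant\dim B$, let $\partial_i=\xi_i\,\partial/\partial\xi_i$. These derivations of $\CC(X)$ commute, preserve $\CC(B)$, and satisfy $v(\partial_ih)\geqslant v(h)$. Set
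$$
\Lambda_k=\Big\{D\in\bigoplus_i\OO_w\partial_i\ \Big\vert\ D\tau_1=\cdots=D\tau_{k-1}=0\Big\},\qquad
\Gamma_k=\big\{D\tau_k\ \big\vert\ D\in\Lambda_k\big\}\subseteq 0\oplus\OO_w^{a_k}.
$$
Let $\varepsilon_{k1},\ldots,\varepsilon_{ka_k}$ be a basis of $\Gamma_k$, and let
$$
A_k=w\big(\det(\tau_k,\varepsilon_{k1},\ldots,\varepsilon_{ka_k})\big)\geqslant 0.
$$
The matrix $(\partial_it_{kj})$ is block triangular in a basis adapted to the modules $\Lambda_k$. So, by (V2) and (V3), the sum $A_1+\cdots+A_k$ is the log discrepancy of the restriction of $w$ to the product of the first $k$ factors. In particular, $\sum A_k=A_B(w)$. Let $\widehat{A}_k$ be the log discrepancy of the restriction of $w$ to the product of all factors other than the $k$-th.

\begin{lemma}
\label{lemma:additive}
One has $\widehat{A}_k+A_k\leqslant A_B(w)$. If equality holds for $k=1$, then the center $Z$ of $w$ is the product of its images in $\PP^{a_1}$ and in $\PP^{a_2}\times\cdots\times\PP^{a_m}$.
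\end{lemma}

\begin{proof}
Moving the $k$-th factor to the last place replaces $\Gamma_k$ by a submodule, whose determinant has value $A_B(w)-\widehat{A}_k$. This gives the inequality. If equality holds for $k=1$, the two modules coincide. Then the image of $\Lambda_1$ in $\bigoplus_k\OO_w^{a_k}$ is the direct sum of its projections to the first summand and to the sum of the others. By (V4), the reduction of this image is the tangent space of $Z$. Hence $\dim Z$ is the sum of the dimensions of the two images of $Z$.
\end{proof}

Let $K$ be the field obtained from $\CC(B)$ by adjoining indeterminates $g_{kj}$ with $1\leqslant k\leqslant m$ and $1\leqslant j<a_k$. We keep the names $w$ and $v$ for the Gauss extensions to $K$ and to $\CC(X)(g_{kj})$. Set
$$
\zeta_k=\varepsilon_{ka_k}+\sum_{j<a_k}g_{kj}\varepsilon_{kj},\qquad f=F(\tau_1,\ldots,\tau_m,x),\qquad f_k=F(\tau_1,\ldots,\zeta_k,\ldots,\tau_m,x),
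$$
$$
Q_k(\mu)=\Delta(\tau_1,\ldots,\mu\tau_k+\zeta_k,\ldots,\tau_m).
$$
The hypersurface $Y=\{f=0\}\subset\PP^n_K$ has function field $\CC(X)(g_{kj})$.

\begin{lemma}
\label{lemma:pencil}
The polynomial $Q_k$ has $n+1$ distinct roots $\mu_0,\ldots,\mu_n$. Over a finite extension of $K$, there are linear coordinates $y=Cx$ such that
\begin{equation}
\label{equation:pencil}
\mu f+f_k=\sum_{i=0}^n(\mu-\mu_i)y_i^d,\qquad Q_k=(\det C)^d\prod_{i=0}^n(\mu-\mu_i).
\end{equation}
\end{lemma}

\begin{proof}
Putting $T_j=\tau_j$ for $j\ne k$ in $\Delta$, we get a geometrically reduced hypersurface of degree $n+1$ in $\PP^{a_k}_{\CC(B)}$ that does not contain $\tau_k$. The line spanned by $\tau_k$ and $\zeta_k$ is the generic line through $\tau_k$, so it meets this hypersurface transversally. This gives the first assertion. If $F$ is diagonal, it remains to rescale the coordinates. If $d=2$, we simultaneously diagonalize the quadratic forms $f$ and $f_k$.
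\end{proof}

We need some linear algebra over $K$. Let $G$ be a non-zero homogeneous element of a multigraded polynomial ring $R$ over $K$, and let $s=(s_i)$ be a basis of a graded piece of $R/(G)$. Lifts of the $s_i$, together with the products of $G$ and monomials, form a basis of the corresponding piece of $R$. Let $W(s)$ be the value of its determinant with respect to the monomials. Suppose that a group $T$ of $a+1$ variables is replaced by variables $u$ with $T=Cu$. Then
\begin{equation}
\label{equation:change}
W_u(s)=W_T(s)+\frac{eP-e'P'}{a+1}\,w(\det C).
\end{equation}
Here $P$ is the dimension of our piece of $R$, and $e$ is its degree in $T$. The numbers $P'$ and $e'$ have the same meaning for the piece that is multiplied by $G$.

\begin{lemma}
\label{lemma:elimination}
Let $(s_i)$ be a basis of a $K$-vector space, and let $\nu_i$ be real numbers. By operations $s_i\mapsto s_i+\alpha s_j$ with $i\ne j$ and $w(\alpha)+\nu_j\geqslant\nu_i$, one can make the basis compatible with a given flag. Alternatively, one can make it a basis of a given lattice, up to rescaling of its members.
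\end{lemma}

\begin{proof}
We may assume that the flag is complete. Let $\phi$ be an equation of its hyperplane. Choose $j$ minimizing $w(\phi(s_j))-\nu_j$, use $s_j$ to move the other vectors into $\ker\phi$, and continue by induction. For a lattice, let $s_{jp}$ be the coordinates of $s_j$ in a basis of the lattice. Choose $(j,p)$ minimizing $w(s_{jp})-\nu_j$, use $s_j$ to clear the $p$-th coordinates of the other vectors, and continue with these vectors. Dividing each vector by its pivot, we get an integral unitriangular matrix, up to reordering.
\end{proof}

Let $N_e=\dim(K[x]/(f))_e$. Letting $h=(h_i)$ run through the bases of this space, we set
\begin{equation}
\label{equation:sigma}
\Phi(e)=\sup_h\Big(\sum_i v(h_i)-W(h)\Big),\qquad \sigma=\limsup_{e\to\infty}\frac{\Phi(e)}{eN_e}.
\end{equation}
By Lemma~\ref{lemma:pencil} and Lemma~\ref{lemma:fiber} in the appendix, we have $\Phi(e)<\infty$ and $\sigma<\infty$. To bound $S_X(E)$ in terms of $\sigma$, we introduce variables $u_k=(u_{k0},\ldots,u_{ka_k})$ by
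$$
T_k=u_{k0}\tau_k+\sum_{j=1}^{a_k-1}u_{kj}\varepsilon_{kj}+u_{ka_k}\zeta_k.
$$
Let $R_k=K[u_k,\ldots,u_m,x]$ and $F_k=F(\tau_1,\ldots,\tau_{k-1},T_k,\ldots,T_m,x)\in R_k$. Then $F_1=F$, $F_{m+1}=f$, and
\begin{equation}
\label{equation:Fk}
F_k=u_{k0}F_{k+1}+\sum_{j=1}^{a_k}u_{kj}\frac{\partial F_k}{\partial u_{kj}}.
\end{equation}
Choose a set of forms $\mathcal{B}_{m+1}\subset K[x]$ that gives, in each degree, a basis of $K[x]/(f)$ with $W=0$. For $k\leqslant m$, define
$$
\mathcal{B}_k=\big\{u_k^pF_{k+1}^i\,s\ \big\vert\ s\in\mathcal{B}_{k+1},\ p=(p_0,\ldots,p_{a_k})\in\mathbb{Z}_{\geqslant0}^{a_k+1},\ i\geqslant 0,\ p_0\cdot i=0\big\}.
$$

\begin{lemma}
\label{lemma:basis}
In each degree, the set $\mathcal{B}_k$ gives a basis of $R_k/(F_k)$ with $W=0$.
\end{lemma}

\begin{proof}
Call a set of forms unimodular if, in each degree, it is a basis whose determinant with respect to the monomials has value zero. By descending induction on $k$, we may assume that the set $\mathcal{U}$ consisting of $\mathcal{B}_{k+1}$ and of the monomial multiples of $F_{k+1}$ is unimodular in $R_{k+1}$. By induction on the degree, so is the set $\mathcal{U}'=\{F_{k+1}^is\mid i\geqslant 0,\ s\in\mathcal{B}_{k+1}\}$.

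Now take the elements of $\mathcal{B}_k$ and the monomial multiples of $F_k$, and keep only their terms of highest degree in $u_{k0}$. By \eqref{equation:Fk}, we get the sets $u_k^p\mathcal{U}$ for $p_0>0$ and the sets $u_k^p\mathcal{U}'$ for $p_0=0$. So the relevant matrix is block triangular, and its diagonal blocks have determinants of value zero.
\end{proof}

\begin{lemma}
\label{lemma:S}
There are real numbers $c_1>0$ and $c_2,\ldots,c_m\geqslant 0$ with $\sum c_k=c$ such that
$$
S_X(E)\leqslant\sum_{k=1}^m\frac{a_k+\eta}{a_k+1}A_k+\lambda\sigma+\sum_{k=1}^m c_kv(f_k).
$$
\end{lemma}

\begin{proof}
\emph{Taylor expansions.} Choose $D_{k1},\ldots,D_{ka_k}$ in $\Lambda_k$, with scalars extended to the valuation ring of $K$, that send $\tau_k$ to $\varepsilon_{k1},\ldots,\varepsilon_{k,a_k-1},\zeta_k$. For new variables $z_{kj}$, write $\sum z_{kj}D_{kj}=\sum Z_i\partial_i$. The $Z_i$ are linear forms in $z$ whose coefficients have non-negative values. For $s\in\CC[T,x]$, regarded as a function on $X$, set
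$$
\Theta(s)=\sum_{\alpha\in\mathbb{Z}_{\geqslant 0}^{\dim B}}\frac{\partial^\alpha(s)}{\alpha!}Z^\alpha\in K(Y)[[z]].
$$
All coefficients of this series have value at least $v(s)$. Extending $\Theta$ linearly over $K$, we get a homomorphism of $K$-algebras $\Theta\colon R_1\to K(Y)[[z]]$ with $\Theta(F)=0$.

Order the monomials in $z$ multiplicatively, so that monomials of lower degree come first, and $z_{kj}$ precedes $z_{k'j'}$ if $(k,j)>(k',j')$ lexicographically. The initial term of a series is its first non-zero term. We have $\Theta(u_{k0})=1$. For $j\geqslant 1$, the series $\Theta(u_{kj})$ is the sum of $z_{kj}$, a linear form in the variables $z_{k'j'}$ with $k'<k$, and terms of higher degree. So its initial term is $z_{kj}$. Summing the equations \eqref{equation:Fk}, we get
$$
\Theta(F_{k+1})=-\sum_{k'\leqslant k}\sum_{j\geqslant 1}\Theta(u_{k'j})\,\Theta\Big(\frac{\partial F_{k'}}{\partial u_{k'j}}\Big).
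$$
The initial term of this series is $-f_kz_{ka_k}$, because $f_k\ne 0$ on $Y$ by \eqref{equation:pencil}.

\emph{The estimate for a fixed $l$.} For $l\gg 0$, the space $V_l\otimes K$ is the piece of $R_1/(F)$ of degree $(la_1,\ldots,la_m,lr)$. The elements of $\mathcal{B}_1$ of this degree are products $\Pi h$, where
$$
\Pi=\prod_{k=1}^mu_k^{p_k}F_{k+1}^{i_k},\qquad h\in\mathcal{B}_{m+1},\qquad \deg h=e(\Pi)=lr-d\sum_k i_k.
$$
We group them into blocks with the same $\Pi$. The initial term of $\Theta(\Pi)$ is
$$
\prod_{k=1}^m(-f_kz_{ka_k})^{i_k}\prod_{j=1}^{a_k}z_{kj}^{p_{kj}}.
$$
Its monomial determines $\Pi$. Indeed, if $i_1,\ldots,i_{k-1}$ are known, so is $|p_k|=la_k-i_1-\cdots-i_{k-1}$. The degree of the monomial in $z_{k1},\ldots,z_{ka_k}$ is $|p_k|+i_k-p_{k0}$. Since $p_{k0}i_k=0$, we recover $i_k$ and $p_{k0}$, and then $p_k$. Thus the blocks are totally ordered by their initial monomials. Consider the flag in $V_l\otimes K$ whose members are spanned by a block and all later blocks.

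Let $s=(s_i)$ be a $\CC$-basis of $V_l$. Apply Lemma~\ref{lemma:elimination} with $\nu_i=v(s_i)$. We get a basis $(s_i')$ compatible with the flag and with the same determinant, such that all coefficients of $\Theta(s'_i)$ have value at least $v(s_i)$. Write $s_i'=\Pi h_i+(\text{terms from later blocks})$ with $h_i\ne 0$. Looking at the initial term of $\Theta(s_i')$, we get
$$
v(s_i)\leqslant v(h_i)+\sum_k i_kv(f_k).
$$
The forms $h_i$ that belong to a given $\Pi$ are a basis of $(K[x]/(f))_{e(\Pi)}$. By Lemma~\ref{lemma:basis}, the numbers $W$ of these bases add up to $W_u(s)$. Therefore
\begin{equation}
\label{equation:finite}
\sum_i v(s_i)\leqslant W_u(s)+\sum_\Pi\Big(\Phi\big(e(\Pi)\big)+N_{e(\Pi)}\sum_k i_kv(f_k)\Big).
\end{equation}

\emph{Passing to the limit.} Let $b_l=h^0(\OO_B(la_1,\ldots,la_m))$ and $b_l'=h^0(\OO_B(la_1-1,\ldots,la_m-1))$. Set $P=b_l\binom{lr+n}{n}$ and $P'=b_l'\binom{lr-d+n}{n}$. As $l\to\infty$, we have
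$$
b_l-b_l'\sim\frac{m}{l}b_l,\qquad l\dim V_l=l(P-P')\sim\Big(m+\frac{dn}{r}\Big)P=\frac{P}{\eta}.
$$
Since $s$ and $F$ are defined over $\CC$, we have $W_T(s)=0$. So \eqref{equation:change} gives
\begin{equation}
\label{equation:base-term}
\frac{W_u(s)}{l\dim V_l}=\sum_k\frac{la_kP-(la_k-1)P'}{(a_k+1)\,l(P-P')}A_k\longrightarrow\sum_k\frac{a_k+\eta}{a_k+1}A_k.
\end{equation}

Let $\mathcal{N}_j$ be the number of products $\Pi$ of degree $(la_1,\ldots,la_m)$ in $u$ with $\sum i_k=j$. Applying Lemma~\ref{lemma:basis} in all degrees in $x$ and comparing Hilbert series, we get $(1-q^d)\sum\mathcal{N}_jq^{dj}=b_l-b_l'q^d$. Hence $\mathcal{N}_j=b_l-b_l'$ for $j\geqslant 1$, and
$$
\sum_\Pi N_{e(\Pi)}\sum_k i_k=(b_l-b_l')\sum_{1\leqslant j\leqslant lr/d}\binom{lr-dj+n}{n}\sim\frac{mr}{d(n+1)}P\sim c\,l\dim V_l.
$$
Passing to a subsequence, we may assume that $\sum_\Pi N_{e(\Pi)}i_k/(l\dim V_l)$ has a limit $c_k$ for each $k$. Then $\sum c_k=c$, and $\sum_\Pi N_{e(\Pi)}e(\Pi)/(l\dim V_l)$ tends to $r-dc=\lambda$. Similarly, Lemma~\ref{lemma:basis} gives
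$$
\sum_\Pi N_{e(\Pi)}i_1=\binom{la_1+a_1-1}{a_1-1}\sum_{j\geqslant 1}\dim(R_2)_{(la_2-j,\ldots,la_m-j,lr-dj)}.
$$
This has order $l^{\dim X+1}$, so $c_1>0$. Finally, for every $\sigma'>\sigma$, there is a constant $C'$ such that $\Phi(e)\leqslant(\sigma'e+C')N_e$ for all $e\geqslant 0$. It remains to divide \eqref{equation:finite} by $l\dim V_l$ and take the limit.
\end{proof}

The estimate for $\sigma$ in the appendix has an error term that involves $Q_k$. We control it by Lemma~\ref{lemma:lc}.

\begin{lemma}
\label{lemma:Q}
Let $(K',w)$ be a finite extension of $(K,w)$, let $\mu_0,\pi\in K'$ with $\pi\ne 0$, and let $\rho=w(\pi)$. Let $\widetilde{w}$ be the Gauss extension of $w$ to $K'(\mu)$ with respect to the variable $(\mu-\mu_0)/\pi$. Then
$$
\widetilde{w}(Q_k)-(n+1)\rho\leqslant w(\Delta),\qquad
\widetilde{w}(Q_k)-\rho\leqslant\widehat{A}_k+A_k+\frac{n-a_k}{a_k}A_k.
$$
\end{lemma}

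\begin{proof}
The first inequality holds because the coefficient of $\mu^{n+1}$ in $Q_k$ is $\Delta(\tau_1,\ldots,\tau_m)$.

For the second, write $a=a_k$ and $\mu\tau_k+\zeta_k=(U_0,\ldots,U_a)$. Let $\nu=\widetilde{w}(U_p)$ be the smallest value of these coordinates. Consider the $K'(\mu)$-point $(\tau_1,\ldots,\mu\tau_k+\zeta_k,\ldots,\tau_m)$ of $B$. It is integral in the chart where $T_{kp}\ne 0$ and $T_{k'0}\ne 0$ for $k'\ne k$. The local equation of $\Delta$ on this chart pulls back to $Q_k/U_p^{n+1}$, and the generator of the canonical sheaf pulls back to
$$
\omega=\pm\frac{\Omega}{U_p^{a+1}}\wedge\bigwedge_{k'\ne k,\,j}\dd t_{k'j},\qquad
\Omega=\sum_j(-1)^jU_j\,\dd U_0\wedge\cdots\wedge\widehat{\dd U_j}\wedge\cdots\wedge\dd U_a.
$$
Modulo differentials of elements of $\CC(B)$, we have
$$
\Omega\equiv\pm\det(\tau_k,\varepsilon_{k1},\ldots,\varepsilon_{ka})\,\dd\mu\wedge\dd g_{k1}\wedge\cdots\wedge\dd g_{k,a-1}.
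$$
Extend a log basis of $\CC(t_{k'j}:k'\ne k)$ to a log basis of $\CC(B)$. Multiply $\omega$ by the logarithmic differentials of the $a$ added elements and by all $\dd g_{k'j}$ with $k'\ne k$. The result is a non-zero form of top degree on $K'(\mu)$ whose value is $\widehat{A}_k+A_k+\rho-(a+1)\nu$. In particular, $\omega\ne 0$, so our point defines an embedding $\CC(B)\hookrightarrow K'(\mu)$.

Apply Lemma~\ref{lemma:lc} to the restriction of $\widetilde{w}$ under this embedding; its inequality is obvious if the restriction is trivial. Using (V1)--(V3), we get
$$
\widetilde{w}(Q_k)-(n+1)\nu\leqslant\widetilde{w}(\omega)\leqslant\widehat{A}_k+A_k+\rho-(a+1)\nu.
$$
The non-zero coordinates of $\zeta_k$ are $U_j-t_{kj}U_0$, so they have value at least $\nu$. By the definition of the Gauss extension, the same is true for all coordinates of $\varepsilon_{k1},\ldots,\varepsilon_{ka}$. Hence $a\nu\leqslant A_k$. Since $a\leqslant n$, the assertion follows.
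\end{proof}

\section{The proof of Main Theorem}

We prove Main Theorem and the first assertion of Theorem~\ref{theorem:diagonal} together, in the notation of Sections~\ref{section:discriminant} and~\ref{section:refinement}. By Lemma~\ref{lemma:S}, we have
\begin{equation}
\label{equation:average}
S_X(E)\leqslant\sum_{k=1}^m\frac{a_k+\eta}{a_k+1}A_k+\sum_{k=1}^m\frac{c_k}{c}\big(\lambda\sigma+c\,v(f_k)\big).
\end{equation}
By Lemma~\ref{lemma:pencil} and \eqref{equation:constants}, we can apply Lemma~\ref{lemma:fiber} to each pair $(f,f_k)$. The number $A^{\mathrm{rel}}(v)$ that appears there equals $A_X(E)-A_B(w)$. This follows from (V2) and (V3), since the product of the residue form of $Y$ with $\bigwedge\dd t_{kj}$ generates the canonical sheaf of $X$ on our chart.

\begin{lemma}
\label{lemma:horizontal}
If $w$ is trivial, then $\beta(E)>0$.
\end{lemma}

\begin{proof}
All $A_k$ vanish, and Lemma~\ref{lemma:fiber}(1) gives $\lambda\sigma+c\,v(f_k)<A_X(E)$ for each $k$. Now use \eqref{equation:average}.
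\end{proof}

\begin{lemma}
\label{lemma:vertical}
If $w$ is non-trivial, then
\begin{multline}
\label{equation:main}
\beta(E)\geqslant\sum_{k=1}^m(n-a_k)\Big(\frac{\theta}{a_k+1}-\frac{c_k}{na_k}\Big)A_k+\\
+\frac{d-1}{dn}\big(A_B(w)-w(\Delta)\big)+\sum_{k=1}^m\frac{c_k}{n}\big(A_B(w)-\widehat{A}_k-A_k\big).
\end{multline}
Moreover, $\frac{\theta}{a_k+1}>\frac{c_k}{na_k}$ for each $k$, and all summands in \eqref{equation:main} are non-negative.
\end{lemma}

\begin{proof}
Lemmas~\ref{lemma:fiber}(2) and \ref{lemma:Q} give
$$
\lambda\sigma+c\,v(f_k)\leqslant A_X(E)-A_B(w)+\frac{d-1}{dn}w(\Delta)+\frac{c}{n}\Big(\widehat{A}_k+A_k+\frac{n-a_k}{a_k}A_k\Big).
$$
On the other hand, it follows from \eqref{equation:constants} and $A_B(w)=\sum A_k$ that
$$
A_B(w)-\sum_k\frac{a_k+\eta}{a_k+1}A_k=\sum_k\frac{(n+1)\theta}{a_k+1}A_k=\Big(\frac{d-1}{dn}+\frac cn\Big)A_B(w)+\sum_k\frac{(n-a_k)\theta}{a_k+1}A_k.
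$$
Substituting both into \eqref{equation:average}, we get \eqref{equation:main}. Next, \eqref{equation:constants} gives $\frac{a_k}{a_k+1}n\theta\geqslant\frac{n\theta}{2}>c\geqslant c_k$. The remaining summands are non-negative by Lemmas~\ref{lemma:lc} and \ref{lemma:additive}.
\end{proof}

Thus $X$ is K-semistable. Suppose that $\beta(E)=0$. Then $w$ is non-trivial by Lemma~\ref{lemma:horizontal}. Since $c_1>0$, Lemma~\ref{lemma:vertical} gives
\begin{equation}
\label{equation:equality}
(n-a_1)A_1=0,\qquad w(\Delta)=A_B(w),\qquad \widehat{A}_1+A_1=A_B(w).
\end{equation}
If $m=1$, then $A_1=A_B(w)>0$, so $a_1=n$. This is the exceptional case of Main Theorem.

Suppose that $m\geqslant 2$. The equalities \eqref{equation:equality} hold for every ordering of the factors of $B$. By Lemma~\ref{lemma:additive}, the center of $w$ is the product of its images in these factors. By Corollary~\ref{corollary:product}, it is a point, and $\dim B\leqslant n+1$. So the restriction of $w$ to each factor is non-trivial, which means that $A_1>0$ for every ordering. Now \eqref{equation:equality} gives $a_k=n$ for all $k$. Hence $2n\leqslant\dim B\leqslant n+1$, which contradicts $n\geqslant 2$. This proves Main Theorem and the first assertion of Theorem~\ref{theorem:diagonal}.

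General forms $\ell_0,\ldots,\ell_n$ define a simple normal crossing divisor in $B$, so they satisfy \eqref{equation:smooth}. Hence smooth diagonal divisors exist. Since K-stability and K-semistability are Zariski open in families of Fano varieties \cite{BL,BLX,LXZ}, the second assertion of Theorem~\ref{theorem:diagonal} follows.

\begin{example}
\label{example:sharp}
Let $a\geqslant n$, and let $X=\{T_0x_0^d+\cdots+T_nx_n^d=0\}\subset\PP^a\times\PP^n$. Then $X$ is smooth and has a faithful action of $\mathbb{G}_m^n$, so it is not K-stable. If $a>n$, scaling $T_a$ gives a product test configuration that corresponds to the divisor $H=\{T_a=0\}$. The count in \eqref{equation:base-term} gives $S_X(H)=\frac{a+\eta}{a+1}\ne 1$. So the Futaki character of $X$ is non-zero, and $X$ is K-unstable.
\end{example}

\appendix

\section{Pencils of diagonal hypersurfaces}
\label{section:pencils}

In this appendix $2\leqslant d\leqslant n$, and $c$ is any rational number with $0<c<\frac1d$. As before, let $r=n+1-d$ and $\lambda=r-dc>0$. Set
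$$
\gamma=\frac{dnc}{d-1+dc}.
$$
Then $0<\gamma<\frac n2$, and hence $n+1-\gamma>2$. We will use the following results.
\begin{itemize}
\item Let $H_j$ be hyperplanes in $\PP^{n-1}$, let $\omega_j$ be positive rational numbers with $\sum\omega_j=n$, and let $t\in(0,1)$ be rational. Suppose that $\sum_{H_j\supseteq L}\omega_j\leqslant\mathrm{codim}\,L$ for every non-empty proper linear subspace $L$. Then $(\PP^{n-1},t\sum\omega_jH_j)$ is a K-semistable log Fano pair. It is K-stable if all these inequalities are strict \cite[Theorems~1.4 and 1.5]{FujitaHyperplanes}.
\item A crepant finite Galois cover of a K-semistable (K-polystable) log Fano pair by a log Fano pair is K-semistable (K-polystable) \cite[Theorem~1.2]{LiuZhu}.
\end{itemize}

\begin{lemma}
\label{lemma:pair}
Let $G=\sum_{i=0}^np_iy_i^d$ and $G'=\sum_{i=0}^nq_iy_i^d$, where $(p_i,q_i)\in\CC^2\setminus\{0\}$. Let $Y_0=\{G=0\}\subset\PP^n$, and let $D_0$ be cut out on $Y_0$ by $G'$. Suppose that at most $\gamma$ of the numbers $p_i$ vanish, and that no point of $\PP^1$ occurs more than $n+1-\gamma$ times among the points $[p_i:q_i]$. Then $(Y_0,cD_0)$ is a K-semistable log Fano pair. It is K-stable if all $p_i$ are non-zero and the points $[p_i:q_i]$ are distinct.
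\end{lemma}

For smooth intersections of two quadrics, the K-semistability of such pairs can also be found in \cite{LoginovZhou}.

\begin{proof}
At least three $p_i$ are non-zero, so $Y_0$ is normal and irreducible. The formulas $z_i=y_i^d$ define a Galois cover of $\{\sum p_iz_i=0\}\cong\PP^{n-1}$ by $Y_0$. On this space, consider the $n+2$ linear forms $z_0,\ldots,z_n$ and $z_*=\sum q_iz_i$. Give them the weights
$$
\omega_0=\cdots=\omega_n=1-\frac{1}{n+1-\gamma},\qquad\omega_*=\frac{\gamma}{n+1-\gamma}.
$$
These weights lie in $(0,1)$ and add up to $n$. Also, $(1-\frac1d,c)=t(\omega_0,\omega_*)$ for $t=1-\frac{\lambda}{dn}\in(0,1)$.

Set $(p_*,q_*)=(0,-1)$. The relations among our forms are spanned by $\sum p_jz_j=0$ and $\sum q_jz_j=0$, where $j$ runs through all $n+2$ indices. For a set $J$ of indices, let $s$ be the rank of the vectors $(p_j,q_j)$ with $j\notin J$. Then
$$
\mathrm{rank}\{z_j\mid j\in J\}=|J|-2+s,\qquad\sum_{j\in J}\omega_j=|J|-2+\sum_{j\notin J}(1-\omega_j).
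$$
We claim that $\sum_{j\notin J}(1-\omega_j)\leqslant s$. This is clear for $s=0$ and $s=2$. If $s=1$, all points $[p_j:q_j]$ with $j\notin J$ coincide. If this point is $[0:1]$, the claim follows from the bound on the number of vanishing $p_i$. Otherwise, it follows from the bound on repetitions.

Hence $\sum_{j\in J}\omega_j\leqslant\mathrm{rank}\{z_j\mid j\in J\}$. In particular, each $z_j$ defines a hyperplane $H_j$, and the pair $(\PP^{n-1},(1-\frac1d)\sum_{i=0}^n H_i+cH_*)$ is a K-semistable log Fano pair. So is its crepant cover $(Y_0,cD_0)$.

Suppose that all $n+2$ points $[p_j:q_j]$ are distinct. Then the inequality is strict for every non-empty proper set $J$, so $(Y_0,cD_0)$ is K-polystable. The identity component of its automorphism group acts linearly on $\PP^n$ and preserves the pencil spanned by $G$ and $G'$. It fixes the singular points of the singular members of the pencil, which are the $n+1$ coordinate points. Since it also preserves $Y_0$, it is trivial. Therefore, the pair is K-stable.
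\end{proof}

Now let $(K,w)$ be a valued field. Let $f,f'\in K[x_0,\ldots,x_n]$ be forms of degree $d$ such that, over a finite extension of $K$,
$$
\mu f+f'=\sum_{i=0}^n(\mu-\mu_i)y_i^d
$$
for some coordinates $y=Cx$ and some distinct $\mu_0,\ldots,\mu_n$. Set $Q=(\det C)^d\prod(\mu-\mu_i)$ and $Y=\{f=0\}$. Let $v$ be a non-trivial valuation extending $w$ such that $(K(Y),v)$ is a valued field. We evaluate $v$ on forms by setting $x_0=1$, and we define $\Phi(e)$ and $\sigma$ by \eqref{equation:sigma}. For a log basis $(\xi_i)$ of $K$, let
$$
A^{\mathrm{rel}}(v)=v\Big(\mathrm{Res}_Y\frac{\dd x_1\wedge\cdots\wedge\dd x_n}{f(1,x_1,\ldots,x_n)}\wedge\bigwedge_i\dd\log\xi_i\Big).
$$

\begin{lemma}
\label{lemma:fiber}
One has $\Phi(e)<\infty$ for all $e\geqslant 0$, and the following assertions hold.
\begin{enumerate}
\item If $w$ is trivial, then $\lambda\sigma+c\,v(f')<A^{\mathrm{rel}}(v)$.
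\item If $w$ is non-trivial, then there are $K'$, $\mu_0$, $\pi$, $\rho$, $\widetilde{w}$ as in Lemma~\ref{lemma:Q} such that
$$
\lambda\sigma+c\,v(f')\leqslant A^{\mathrm{rel}}(v)+\frac{d-1}{dn}\big(\widetilde{w}(Q)-(n+1)\rho\big)+\frac{c}{n}\big(\widetilde{w}(Q)-\rho\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $K$ by a finite extension $K'$, extend $v$ to $K'(Y)$, and let $w$ be its restriction to $K'$. This preserves $A^{\mathrm{rel}}(v)$ by (V2), and it can only increase $\Phi(e)$. So we assume that $C$, the $\mu_i$, and the $d$-th roots taken below are defined over $K$.

Suppose first that $w$ is non-trivial. Among the discs $\{\mu\mid w(\mu-\mu_i)\geqslant\rho\}$ that contain at least $n+1-\gamma$ roots of $Q$, choose one with the largest $\rho$. It exists because the roots are distinct and $n+1-\gamma>2$. Renumber the roots so that its center is $\mu_0$. Then $\rho=w(\pi)$, where $\pi$ is the difference of two roots. Set
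$$
G=f=\sum_i y_i^d,\qquad G'=-\frac{\mu_0f+f'}{\pi}=\sum_i\frac{\mu_i-\mu_0}{\pi}y_i^d.
$$
For each root $\mu_i$ outside the disc, multiply $y_i$ by a $d$-th root of $(\mu_i-\mu_0)/\pi$. Denote the new coordinates by $\widetilde{y}=\widetilde{C}x$, and let $\delta=w(\det\widetilde{C})$. Since $\widetilde{w}(\mu-\mu_i)=\min\{\rho,w(\mu_i-\mu_0)\}$, we have
\begin{equation}
\label{equation:delta}
d\cdot\delta=\widetilde{w}(Q)-(n+1)\rho,\qquad v(G')=v(f')-\rho.
\end{equation}
In the new coordinates, $G$ and $G'$ have coefficients in $\OO_w$. The reduction of their $i$-th pair of coefficients is $(0,1)$ if $\mu_i$ is outside the disc, and it has the form $(1,q_i)$ otherwise. By the maximality of $\rho$, each value $q_i$ occurs fewer than $n+1-\gamma$ times. So the reductions satisfy the assumptions of Lemma~\ref{lemma:pair}. That lemma applies over the algebraic closure of the residue field, which is isomorphic to $\CC$.

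Let $\mathcal{Y}=\{G=0\}\subset\mathrm{Proj}\,\OO_w[\widetilde{y}]$ and $\mathcal{D}=\{G'=0\}\subset\mathcal{Y}$. Their closed fibers form a geometrically K-semistable log Fano pair $(Y_0,cD_0)$ with $-K_{Y_0}-cD_0\sim_{\mathbb{Q}}\OO(\lambda)$. For an $\OO_w$-basis $h=(h_i)$ of $(\OO_w[\widetilde{y}]/(G))_e$ with $e\geqslant 1$, set
$$
\mathcal{D}_h=\frac{1}{eN_e}\sum_i\{h_i=0\}.
$$
Its restriction to $Y_0$ is a basis type divisor of $\OO(1)$. The stability threshold is the limit, as $e\to\infty$, of the smallest log canonical threshold of such divisors, and it is at least $1$ for the anticanonical class of a K-semistable pair \cite{FO,BJ}. So, for a rational number $\lambda'\in(0,\lambda)$ and $e\gg 0$, the pair $(Y_0,cD_0+\lambda'\mathcal{D}_h\vert_{Y_0})$ is klt for all $h$. If $\lambda'$ is small enough, this holds for all $e\geqslant 1$, because the $\alpha$-invariant is positive. By inversion of adjunction \cite[Theorem~5.50]{KM}, the pair $(\mathcal{Y},Y_0+c\mathcal{D}+\lambda'\mathcal{D}_h)$ is log canonical near $Y_0$.

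The valuation $v$ has a center on $Y_0$. Let $\nu=\min v(\widetilde{y}_i)$. Writing the residue form in a chart $\widetilde{y}_i\ne 0$ with $v(\widetilde{y}_i)=\nu$, we see that the log discrepancy of $v$ with respect to $(\mathcal{Y},Y_0)$ is $A^{\mathrm{rel}}(v)+\delta-r\nu$. Therefore
\begin{equation}
\label{equation:adjunction}
\lambda'\Big(\frac{\sum v(h_i)}{eN_e}-\nu\Big)\leqslant A^{\mathrm{rel}}(v)+\delta-r\nu-c\big(v(G')-d\nu\big).
\end{equation}
By Lemma~\ref{lemma:elimination}, the supremum in \eqref{equation:sigma} may be taken over such $\OO_w$-bases. Indeed, the operations of that lemma with $\nu_i=v(h_i)$ preserve $W(h)$ and the inequalities $v(h_i)\geqslant\nu_i$, and rescaling preserves $\sum v(h_i)-W(h)$. For an $\OO_w$-basis we have $W_{\widetilde{y}}(h)=0$, so \eqref{equation:change} gives
$$
W_x(h)=\Big(\frac{\delta}{n}+o(1)\Big)eN_e,
$$
independently of $h$. Hence $\Phi(e)<\infty$ for $e\geqslant 1$, and clearly $\Phi(0)=0$. Now let $e\to\infty$ and $\lambda'\to\lambda$ in \eqref{equation:adjunction}. The terms with $\nu$ cancel, and we get
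$$
\lambda\sigma+c\,v(G')\leqslant A^{\mathrm{rel}}(v)+\Big(1-\frac{\lambda}{n}\Big)\delta=A^{\mathrm{rel}}(v)+\frac{d-1+dc}{n}\,\delta.
$$
Together with \eqref{equation:delta}, this is assertion (2).

If $w$ is trivial, take $G=f$, $G'=f'$ and $\widetilde{y}=y$. Then $(Y,c\{f'=0\})$ is geometrically K-stable by Lemma~\ref{lemma:pair}, so its stability threshold exceeds $1$ by \cite{LXZ}. Thus \eqref{equation:adjunction} holds with $\delta=0$: for all $e\geqslant 1$ if $\lambda'$ is small, and for $e\gg 0$ with some $\lambda'>\lambda$. Its right hand side is the log discrepancy of $v$ with respect to this klt pair, so it is positive. Since $W=0$, we get the finiteness of $\Phi(e)$ and assertion (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem{Book} C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan, \emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023.

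\bibitem{AGP} C.~Arezzo, A.~Ghigi, G.~P.~Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006).

\bibitem{BJ} H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem{BL} H.~Blum, Y.~Liu, \emph{Openness of uniform K-stability in families of $\mathbb{Q}$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem{BLX} H.~Blum, Y.~Liu, C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem{BX} H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem{CDD} L.~Campo, K.~DeVleming, T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem{CFKO} I.~Cheltsov, K.~Fujita, T.~Kishimoto, T.~Okada, \emph{K-stable divisors in $\PP^1\times\PP^1\times\PP^2$ of degree $(1,1,2)$}, arXiv:2206.08539.

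\bibitem{EJP} E.~Etxabarri-Alberdi, J.~M.~Jones, T.~S.~Papazachariou, \emph{K-moduli of Fano threefolds of family 3.3}, arXiv:2510.13611.

\bibitem{Fujita} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem{FujitaHyperplanes} K.~Fujita, \emph{K-stability of log Fano hyperplane arrangements}, J. Algebraic Geom. \textbf{30} (2021); arXiv:1709.08213.

\bibitem{FO} K.~Fujita, Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem{LiuXu} K.~Liu, H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

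\bibitem{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{LiuZhu} Y.~Liu, Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022); arXiv:2001.10557.

\bibitem{LoginovZhou} K.~Loginov, C.~Zhou, \emph{Boundedness of log Fano pairs with certain K-stability}, arXiv:2302.06558.

\end{thebibliography}

\end{document}
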